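\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\K{\mathcal{K}}
\def\e{\varepsilon}

\begin{document}
\title{The length of rope needed to untie a thick unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an unknotted closed rope of unit thickness and length $L$. It is an open problem whether such a rope can always be deformed into a round circle without becoming longer. We show that it can always be so deformed through ropes of unit thickness and length at most $CL^{3/2}$, where $C$ is an absolute constant. The same length suffices to pull apart any split link. As an application, an unknot of thickness $r$ in the unit ball can be untied inside the ball with thickness never below $cr^{3/2}$. In high dimensions no computable bound of this kind exists.
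\end{abstract}

\maketitle

\section{Introduction}

A {\em thick link} is a link of class $C^{1,1}$ in $\R^3$ whose thickness is at least one. Here the thickness is the supremum of the radii for which the normal disks of the link are pairwise disjoint. A {\em thick isotopy} is a path of thick links that is continuous in the $C^1$ topology. The ropelength $R(\K)$ of a link type $\K$ is the least length of a thick link of that type. For a nontrivial knot it lies between constant multiples of $Cr(\K)^{3/4}$ and $Cr(\K)\ln^5 Cr(\K)$, where $Cr$ is the crossing number \cite{BS,DEPZ}. Diao proved a lower bound linear in $Cr(\K)$, first for special alternating knots \cite{D2} and then for all alternating knots \cite{D3}. His proofs rest on the fact that the braid index of a thick link is at most a constant times its length \cite{D1}. In this paper we use a relation of the same kind, for arc presentations, to bound the rope needed to {\em move} a link.

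Our main result is that a thick unknot can be untied once it is allowed to stretch by the square root of its length.

\begin{theorem}\label{main}
There is a constant $C$ with the following property. Let $\gamma$ be a thick link of length $L$ and diameter $D$.
\begin{enumerate}
\item[(i)] If $\gamma$ is an unknot, then a thick isotopy takes it to a round circle.
\item[(ii)] If $\gamma$ is a split link, then a thick isotopy takes it to a link whose components are separated into two non-empty sets by a plane.
\end{enumerate}
In both cases the isotopy can be chosen so that all of its links have length at most $CL^{3/2}$ and diameter at most $C(D+\sqrt L)$.
\end{theorem}

The theorem bears on the problem of {\em Gordian unknots}. These are thick unknots that no thick isotopy can make round without exceeding their initial length. There is numerical evidence that they exist \cite{PPS}. Analogous examples are known for split links \cite{CH}, for pairs of links \cite{KK}, for unlinks \cite{AH}, and for unknots in a thinner model of rope \cite{Ay}. For the standard model the question is open, and we do not settle it. Theorem \ref{main} limits how bad a Gordian unknot could be.

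Ozawa \cite{Oz} showed by compactness that for each $L$ some finite length suffices, and we know of no earlier explicit bound. The polynomial bounds of Dynnikov \cite{Dy} and Lackenby \cite{La} count crossings and Reidemeister moves, and do not address thickness. A grid diagram with about $L$ edges, drawn flat in the usual way, can already have length of order $L^2$.

The topological input of our proof is Dynnikov's monotone simplification of arc presentations \cite{Dy}. The rest is geometry. We realize a presentation with $n$ arcs by a rope of length $O(n^{3/2})$, carry out every elementary move within that length, and bring an arbitrary thick link into this form at the same cost. The volume $n^{3/2}$, the recursive subdivision and the routing of wires one coordinate at a time are familiar from three-dimensional network layouts \cite{KB,LR}. A recursive construction is used for knots in \cite{DEPZ}. Those works produce a single embedding, whereas we need a continuous family that starts at a prescribed curve.

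The paper is organized as follows. Section \ref{sparse_sec} replaces thickness by a weaker condition on polygons. Section \ref{arc_sec} recalls arc presentations and Dynnikov's theorem, and Section \ref{layout_sec} describes our layouts of them. Theorem \ref{main} is proved in Section \ref{proof_sec}. The last section applies it to knots confined to a ball.

\section{Sparse polygons and their smooth models}\label{sparse_sec}

Unless a dependence is indicated, $C$ and the constants implied by $O(\cdot)$ are absolute. We use two standard facts about the thickness $\tau$ of a link \cite{CKS,DDS}. First, $\tau$ is the smaller of the least radius of curvature and half the length of the shortest chord that is perpendicular to the link at both ends. Second, two points of the link at distance $d<2\tau$ are joined by a subarc of length at most $\pi d/2$.

\subsection{Sparse polygons}

\begin{definition}
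A {\em polygon} is a link made of finitely many straight edges. Its {\em size} is its length plus its number of edges. It is {\em $M$-sparse} if no ball of radius one meets more than $M$ of its edges.

A {\em motion} is a continuous movement of the vertices during which the polygon stays embedded. A {\em local move of radius $M$} replaces a polygon by another that is obtained from it by an ambient isotopy supported in a ball of radius $M$. An {\em $(M,S)$-deformation} is a finite sequence of motions and local moves of radius $M$ in which every polygon is $M$-sparse and has size at most $S$.
\end{definition}

Subdividing an edge is a local move. In some of our motions an edge shrinks to a point. We understand this to mean that, once the edge is very short, one of its ends is moved into line with its two neighbors and erased. Edges that grow out of a point are understood in the reverse way.

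Notice that the edges of a sparse polygon may come arbitrarily close to one another.

\subsection{The model of a polygon}

Tile $\R^3$ by the unit cubes centered at the points of $\Z^3$. On each face use the first of the two coordinates that vary on it. Call a polygon $P$ {\em generic} if it misses the edges of the cubes, has no vertex on a face, and meets each face in points with distinct first coordinates. If a face carries $k$ points of $P$, its {\em standard points} are the $k$ points that evenly divide its midline in the direction of the first coordinate.

For a cube $Q$, shrink $P\cap Q$ by the factor $1/2$ toward the center of $Q$. Join each end point by a segment to the standard point of the same rank on the corresponding face. These segments are disjoint because they respect the order of the first coordinates. We obtain a tangle $T_Q(P)$.

Choose once and for all a smooth representative of each isotopy class of tangles with standard end points, straight and perpendicular to the faces near its ends. The {\em model} $P^*$ is the smooth link obtained by replacing each $T_Q(P)$ with its representative. We make the choices so that the model of a polygon in the lattice $\Z^3$ is that polygon with its corners rounded.

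\begin{lemma}\label{thicken}
Suppose that two generic polygons $P_0$, $P_1$ are joined by an $(M,S)$-deformation. Then $P_0^*$ and $P_1^*$ are joined by an isotopy through links of thickness at least $1/C(M)$ and length at most $C(M)S$. Each of these links lies within distance $C(M)$ of some polygon of the deformation.
\end{lemma}

\begin{proof}
We first replace the motions by local moves. By compactness and general position, a motion can be replaced by finitely many very small steps, each of which moves a single vertex $v$ to a point $v'$. If $u,w$ are the neighbors of $v$, we may assume that the thin triangles $uvv'$ and $wvv'$ meet each other only along $vv'$, and meet the other edges only at $u$ and $w$.

To perform such a step, replace the corner at $v$ by the corner at $v'$ inside a small ball, joining it to the old edges by a short rung across each triangle. Then advance the rungs toward $u$ and $w$, by a distance of at most one at a time. These are local moves. They enlarge $M$ and $S$ only by a bounded factor.

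We now have a finite sequence of polygons. A very small rigid motion applied to all of them makes them all generic, and it does not change the models of $P_0$ and $P_1$.

Each tangle $T_Q(P)$ that occurs has a number of edges bounded in terms of $M$. Hence only finitely many isotopy classes occur, and the list depends only on $M$. Let $P,P'$ differ by a local move. Let $B$ be a block of cubes, of side bounded in terms of $M$, whose interior contains the support of the move. The two models agree outside $B$. The passage from a polygon to its model is effected by a homeomorphism that preserves every cube and whose restriction to a face depends only on the points of the polygon on that face. It follows that the two models are isotopic in $B$ relative to $\partial B$.

Up to translation there are finitely many such pairs of configurations in $B$, even when the surrounding layer of cubes is included. Fix a smooth isotopy for each pair, stationary near $\partial B$. This finite list gives an upper bound for the curvature and for the length in each cube. It also gives a lower bound for the length of a doubly perpendicular chord, since the ends of a chord shorter than one lie in the same cube or in neighboring cubes. Finally, a polygon of size $S$ meets $O(S)$ cubes.
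\end{proof}

\subsection{From thick links to lattice polygons}

It is known that a thick link of length $L$ has the link type of a lattice polygon of length $O(L)$ \cite{DEJ}. We need the same statement with control of the isotopy.

\begin{lemma}\label{lattice}
A thick link $\gamma$ of length $L$ and diameter $D$ is joined to the model of a lattice polygon with $O(L)$ edges by an isotopy through links of thickness at least $1/C$, length $O(L)$ and diameter $O(D)$.
\end{lemma}

\begin{proof}
Dilate $\gamma$ by $10^6$. Parametrize each component by a circle $\R/m\Z$, with $m$ an integer, at a constant speed between $1000$ and $2000$. Then $|\gamma''|\le 4$. Let $p_i$ be a point of $\Z^3$ nearest to $\gamma(i)$, and for $|s|\le 1/2$ put
$$
\beta(i+s)=p_i+\frac s2\,(p_{i+1}-p_{i-1})+\Big(\frac{s^2}2+\frac18\Big)(p_{i+1}-2p_i+p_{i-1}).
$$
The curve $\beta$ is $C^{1,1}$ and satisfies $|\beta-\gamma|\le10$, $|\beta'-\gamma'|\le 10$ and $|\beta''|\le 8$.

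Every convex combination of $\gamma$ and $\beta$ therefore has speed at least $990$ and acceleration at most $8$. Its curvature is less than one. A chord between parameters at distance at most $10$ is nearly tangent. Any other chord is longer than $1000$, because the corresponding chord of $\gamma$ is longer than $6000$. Thus the linear homotopy from $\gamma$ to $\beta$ is a thick isotopy.

The curve $\beta$ consists of parabolic arcs that meet at points of $\frac12\Z^3$, and non-adjacent arcs are more than $100$ apart. Up to integer translations, an arc together with its two neighbors has one of finitely many shapes. In a small ball about each junction, bend $\beta$ so that it passes through the junction along a segment parallel to an axis. Then move each arc, keeping it fixed near its ends and inside a thin neighborhood of itself, to a path of the lattice $\frac1k\Z^3$ with rounded corners.

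Let these isotopies depend only on the shapes. Since there are finitely many shapes, one even integer $k$ serves for all of them, and the bounds on thickness and length are uniform. A dilation by $k$ completes the proof.
\end{proof}

\section{The Dynnikov simplification of arc presentations}\label{arc_sec}

From now on $(t,y,z)$ are the coordinates of $\R^3$. We call $y$ the {\em height} and $z$ the {\em depth}, and we say that a point with larger $z$ is {\em in front}.

\begin{definition}
An {\em arc presentation} consists of a linearly ordered finite set of {\em vertices} and a linearly ordered finite set of {\em arcs}. Each arc joins two distinct vertices, and each vertex is an end of two arcs. In an {\em open} presentation we also allow {\em free} vertices, which are ends of only one arc.
\end{definition}

To obtain the link of an arc presentation, represent the vertices by lines parallel to the $z$-axis in the plane $t=0$, at increasing heights. Draw the $j$-th arc as a simple curve in the half plane $\{z=j,\ t\ge0\}$ between the lines of its vertices. Then join the two arc ends on each line by a segment. This is the same as a rectangular, or grid, diagram \cite{Cr,Dy}.

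The following moves preserve the link type.
\begin{enumerate}
\item[(E1)] Exchange two consecutive arcs whose four ends are distinct and do not interleave in the order of the vertices.
\item[(E2)] Exchange two consecutive vertices whose four arcs are distinct and do not interleave in the order of the arcs.
\item[(D)] If two consecutive vertices are joined by exactly one arc, delete this arc and merge the two vertices.
\end{enumerate}
So does a cyclic permutation of the vertices or of the arcs.

\begin{proposition}[Dynnikov \cite{Dy}]\label{dyn}
By the moves {\rm (E1), (E2), (D)} and cyclic permutations, any arc presentation of the unknot can be changed to the one with two arcs. By the same moves, any arc presentation of a split link can be changed to a distant union. This means that its vertices are divided into a non-empty initial segment and a non-empty final segment, with no arc joining the two.
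\end{proposition}

In a distant union, arcs from different parts never interleave. By (E1) we may therefore assume that all arcs of one part precede all arcs of the other. The next observation is standard and lets us dispense with cyclic permutations.

\begin{lemma}\label{cyclic}
A cyclic permutation is a composition of the moves {\rm (E1), (E2), (D)} and their inverses, during which the number of arcs grows by at most one.
\end{lemma}

\begin{proof}
Let (D$'$) be the move (D) with the roles of arcs and vertices interchanged. It deletes a vertex $v$ whose two arcs are consecutive and have distinct other ends, and it merges the two arcs. To perform it, move $v$ by (E2) until it is first next to one of those ends, and apply (D).

Now let $v$ be the last vertex, with arcs $j<j'$. By the inverse of (D$'$), split $j$ into two consecutive arcs by a new first vertex $v'$, so that the later of them joins $v'$ to $v$. That arc interleaves with no other, so (E1) moves it up to the place just before $j'$. Then (D$'$) deletes $v$. The net effect is to move the last vertex to the first place. The argument for arcs is symmetric.
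\end{proof}

\section{Layouts of arc presentations}\label{layout_sec}

\subsection{The definition of a layout}

Fix $a=2^q$ with $q\ge1$, and put $p=2q$. A {\em label} is a binary word of length $p$. There are $a^2$ labels, and we order them lexicographically. For an interval $X$, let $X^0$ and $X^1$ be its lower and upper halves.

To each binary word $J$ of length $\ell\le p$ we assign a rectangle $Q_J=Y_J\times Z_J$ in the $(y,z)$-plane. The rectangle $Q_\emptyset$ is a square of side $a$, and for $\e\in\{0,1\}$
$$
Q_{J\e}=\left\{
\begin{array}{ll}
Y_J\times Z_J^\e& \ {\rm if}\ \ell\ {\rm is\ even};\\
Y_J^\e\times Z_J& \ {\rm if}\ \ell\ {\rm is\ odd}.
\end{array}\right.
$$
The length $a_\ell$ of $Z_J$ is a positive integer that depends only on $\ell$, and $a_\ell\le |Y_J|\le 2a_\ell$. The area of $Q_J$ is the number of labels that begin with $J$. Put
$$
t_0=0,\qquad m_\ell=t_\ell+a_\ell,\qquad t_{\ell+1}=t_\ell+2a_\ell .
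$$
Then $t_p<6a$.

Consider a presentation, possibly open, and give its arcs distinct labels in increasing order. Each of the two ends of an arc will be drawn as a path, called a {\em strand}. We order the strands as their vertices are ordered, taking the two strands at one vertex in either order. An arc or a strand {\em belongs to $J$} if its label begins with $J$.

Let a strand have label $\e_1\cdots\e_p$, and write $J_\ell=\e_1\cdots\e_\ell$. The strand is determined by heights $y_0,\dots,y_p$, depths $z_0,\dots,z_p$ and {\em turning times} $\tau_0,\dots,\tau_{p-1}$. These are chosen in the interiors of the following intervals:
$$
y_\ell\in Y_{J_\ell},\qquad z_0\in Z_\emptyset,\qquad z_{\ell+1}\in Z_{J_\ell}^{\e_{\ell+1}},\qquad \tau_\ell\in[t_\ell,m_\ell].
$$
Between $t_\ell$ and $t_{\ell+1}$ the strand is the path with vertices
\begin{gather*}
(t_\ell,y_\ell,z_\ell),\quad(\tau_\ell,y_\ell,z_\ell),\quad(\tau_\ell,y_\ell,z_{\ell+1}),\\
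(m_\ell,y_\ell,z_{\ell+1}),\quad(t_{\ell+1},y_{\ell+1},z_{\ell+1}).
\end{gather*}
This path lies in $[t_\ell,t_{\ell+1}]\times Q_{J_\ell}$. It first goes to the back or the front half according to the next digit of the label, and then it changes height. We impose a single condition:
\begin{equation}\label{order}
\text{among the strands belonging to $J$, the heights $y_{|J|}$ increase with the order.}
\end{equation}

Join the two strands of each arc by a segment in the plane $t=t_p$, called its {\em cap}. Join the two strands at each vertex that is not free by a segment in the plane $t=0$, called its {\em cup}. The result is a {\em layout} of the presentation.

\begin{remark}\label{layered}
Suppose that two strands belong to $J0$ and $J1$, where $|J|=\ell$. By (\ref{order}) they have different heights for $t\le m_\ell$. For $m_\ell\le t\le t_{\ell+1}$ the second is in front of the first. Afterwards they run over $Q_{J0}$ and $Q_{J1}$, which have disjoint interiors. The two strands of one arc always have different heights. Different cups occupy disjoint intervals of heights, and different caps lie in different unit squares.

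Thus every choice of the parameters subject to (\ref{order}) gives an embedded curve. Moreover, {\em when two arcs have points with the same $t$ and $y$, the arc with the larger label is in front.} If there are no free vertices, we may therefore push the $j$-th arc linearly into the plane $z=j$, for all $j$ at once. This shows that the layout has the link type of the presentation.
\end{remark}

\subsection{Standard layouts}

A layout is {\em standard} if its parameters are chosen as follows, for each word $J$ of length $\ell$. The heights $y_\ell$ of the strands belonging to $J$ divide $Y_J$ evenly. For the strand of rank $k$ among them, let $r\in\{1,\dots,a_\ell\}$ be congruent to $k$ modulo $a_\ell$. Then each of $z_\ell$ and $\tau_\ell$ is the $r$-th of the $a_\ell$ points that evenly divide its permitted interval. These points are at least $1/4$ apart.

Call a layout {\em $K$-spread} if, for every $J$, two strands whose ranks in $J$ differ by at least $Ka_{|J|}$ have heights $y_{|J|}$ that differ by at least one. At most $2a_\ell|Y_J|$ strands belong to $J$, so a standard layout is $3$-spread.

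\begin{lemma}\label{layoutsparse}
Every layout has size $O(a^3)$. A $K$-spread layout with standard depths and turning times is $O(K)$-sparse, for $K\ge1$.
\end{lemma}

\begin{proof}
There are at most $2a^2$ strands, and each strand, cup or cap has size $O(a)$. This proves the first statement.

A unit ball meets $O(1)$ of the boxes $[t_\ell,t_{\ell+1}]\times Q_J$, since their interiors are disjoint and their sides are at least one. Consider one such box and the four edges that each strand has in it.

If the ball meets the first or the second edge of a strand, then $y_\ell$ is confined to an interval of length $2$. So the rank of the strand in $J$ is confined to $O(Ka_\ell)$ consecutive values. The ball also confines $z_\ell$ in the case of the first edge, and $\tau_\ell$ in the case of the second. This leaves $O(1)$ residues modulo $a_\ell$, and hence $O(K)$ strands.

For the third and fourth edges, consider the strands belonging to $J\e$. If the ranks of two of them in $J\e$ differ by at least $Ka_\ell$, then so do their ranks in $J$. Their heights then differ by at least one at $m_\ell$ and at $t_{\ell+1}$, and hence throughout the box. The slopes are at most $2$. So the ball confines the rank in $J\e$ to $O(Ka_\ell)$ consecutive values. It also confines $z_{\ell+1}$, which leaves $O(1)$ residues modulo $a_{\ell+1}\ge a_\ell/2$. Again there are $O(K)$ strands.

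The ball meets $O(1)$ caps. The cups that it meets come from $O(Ka)$ consecutive strands. Only $O(K)$ of these cups join a strand of rank divisible by $a$ to the next strand. Along any other cup the depth varies by at most one, so the ball again allows only $O(1)$ residues.
\end{proof}

For the rest of the paper, to {\em deform} a polygon means to change it by an $(M,S)$-deformation with $M=O(1)$ and $S=O(a^3)$. We shall return to a standard position after each operation, so the constants do not accumulate.

A single strand is $O(1)$-sparse whatever its parameters. We may therefore move a bounded number of strands without concern for sparseness. Call a layout {\em almost standard} if, apart from at most four strands, their caps, and four cups, it is part of a standard layout, possibly of another presentation. Such a layout is $O(1)$-sparse and $7$-spread.

\begin{lemma}\label{normalize}
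An almost standard layout can be deformed to the standard layout with the same labels and the same order of strands.
\end{lemma}

\begin{proof}
Keep the heights fixed, and change the depths and turning times to their standard values, one strand at a time in increasing order. The curve stays embedded by Remark \ref{layered}. At any moment it consists of part of the initial layout, part of a layout covered by Lemma \ref{layoutsparse}, one moving strand, at most one further cup, and the caps. So it is $O(1)$-sparse.

Now move all heights linearly to their standard values. Condition (\ref{order}) and the property of being $7$-spread are preserved, so Lemma \ref{layoutsparse} applies throughout.
\end{proof}

\section{The proof of the main result}\label{proof_sec}

The proof is divided into five parts. In the first two we show that the moves of Section \ref{arc_sec} can be performed on layouts. In the next two we deform a lattice polygon into a layout. The last part combines these results.

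\subsection{The retraction of an arc}

Let $I$ be a word. A {\em front bridge} over $Q_I$ is a path of three segments in $\{t_{|I|}\}\times Q_I$. The first and last are parallel to the $z$-axis. The middle one is parallel to the $y$-axis and has greater depth than the rest of the polygon in that rectangle. A {\em back bridge} is defined symmetrically.

\begin{lemma}\label{retract}
In an almost standard layout, let $\alpha$ be the arc with the largest label among those belonging to $I$. Then the part of $\alpha$ in $t\ge t_{|I|}$ can be deformed to a front bridge over $Q_I$, with everything else fixed. The same holds for the smallest label and a back bridge.
\end{lemma}

\begin{proof}
Choose a depth $\zeta$ in the interior of $Z_I$ that exceeds all depths of the layout in $[t_{|I|},t_p]\times Q_I$. By Remark \ref{layered}, nothing in this box is directly in front of $\alpha$. So we can push the part of $\alpha$ in the box forward into the plane $z=\zeta$. This creates two segments parallel to the $z$-axis at $t=t_{|I|}$. Now slide the cap back between the two strands, within that plane, until it reaches $t=t_{|I|}$.
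\end{proof}

\begin{lemma}\label{relabel}
Two standard layouts of an arc presentation that differ only in the choice of labels can be deformed to each other.
\end{lemma}

\begin{proof}
It is enough to change the label of one arc $\alpha$ to the next label, when that label is unused. The two labels have the form $J01\cdots1$ and $J10\cdots0$. Let $\ell=|J|$ and let $\zeta_J$ be the midpoint of $Z_J$.

With its old label, $\alpha$ is the last arc belonging to $J0$. Retract it to a front bridge over $Q_{J0}$. For $m_\ell\le t\le t_{\ell+1}$, the strands belonging to $J0$ have distinct heights and are behind the plane $z=\zeta_J$, and those belonging to $J1$ are in front of it. So we can move the middle of the bridge into this plane, and raise the depths $z_{\ell+1}$ of the two strands of $\alpha$ to $\zeta_J$. The rectangle $[m_\ell,t_{\ell+1}]\times Y_J\times\{\zeta_J\}$ meets no other strand. We slide the end of $\alpha$ back across it to $t=m_\ell$.

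The resulting polygon involves only those parameters of $\alpha$ whose index is at most $\ell$. Take a layout in which $\alpha$ has the new label and the same values of those parameters, and in which all other strands are unchanged. There $\alpha$ is the first arc belonging to $J1$, and the symmetric procedure leads to the same polygon. Reverse that procedure and apply Lemma \ref{normalize}.
\end{proof}

\subsection{The realization of the elementary moves}

We first interchange two strands, ignoring the cups for the moment.

\begin{lemma}\label{swap}
Let $\sigma$ and $\sigma'$ be consecutive strands, of which $\sigma'$ has the larger label. By moving $\sigma'$ alone we can reverse their order, keeping all strands disjoint. The initial point of $\sigma'$ first moves to a depth just greater than that of $\sigma$, and then passes in front of the initial point of $\sigma$.
\end{lemma}

\begin{proof}
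Let the strands belong to $J0$ and $J1$, with $|J|=\ell$. Mark the parameters of $\sigma'$ by primes. For $i\le\ell$, the depths $z_i$ and $z_i'$ have the same permitted interval, so we can make $z_i'$ slightly larger than $z_i$. We also have $z'_{\ell+1}>z_{\ell+1}$.

For $i\le\ell$, choose $\tau_i'<\tau_i$ if $z'_{i+1}>z_i$, and $\tau_i'>\tau_i$ otherwise. Then, for every $t\le t_{\ell+1}$, all points of $\sigma'$ at time $t$ have greater depth than all points of $\sigma$ at time $t$.

Now move $y_0',\dots,y_\ell'$ linearly to just the other side of $y_0,\dots,y_\ell$. The strand $\sigma'$ does not meet $\sigma$. It does not meet any other strand either, since (\ref{order}) continues to hold for every other pair.
\end{proof}

\begin{proposition}\label{moves}
Suppose that two arc presentations with fewer than $a^2$ arcs are equal, or differ by one of the moves {\rm (E1), (E2), (D)}. Then any standard layout of the first can be deformed to any standard layout of the second.
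\end{proposition}

\begin{proof}
Each operation below ends at an almost standard layout, to which we apply Lemma \ref{normalize}. Labels can be changed by Lemma \ref{relabel}.

{\em The move} (E2). Let $v$ and $v'$ be the vertices. Their four strands are consecutive, so we can bring their initial points into a unit square. Push the two cups back to $t=-1$, attaching them to the strands by segments parallel to the $t$-axis. Use Lemma \ref{swap} four times to take the strands of $v$ past those of $v'$.

Before each movement of an initial point, push the part of the polygon in $t<0$ back by one more unit. Let the four new segments between $t=-1$ and $t=0$ follow the initial points as straight segments. They trace the movement, so they stay disjoint.

At the end, the part in $t<0$ is a tangle of bounded diameter. Its projection to the $(t,y)$-plane shows the two strands of $v$ crossing the two strands of $v'$, with the larger label in front at each crossing. The labels do not interleave. So, after interchanging the names $v$ and $v'$ if necessary, each strand of $v$ is in front of both strands of $v'$ or behind both. Two Reidemeister II moves remove the crossings. Hence a local move replaces the tangle by the two cups of the new presentation.

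{\em Changing the order of the two strands at a vertex.} This is done in the same way, with one use of Lemma \ref{swap} and one Reidemeister I move.

{\em The move} (E1). Relabel so that the two arcs have labels $J0$ and $J1$, with $|J|=p-1$. This is possible because some label is unused. The box $[t_{p-1},t_p+1]\times Q_J$ has bounded size and meets only these two arcs. One is in front of the other at every crossing, and their ends do not interleave in height. Whichever is in front, the tangle in the box is isotopic to the one without crossings. So a local move exchanges the two labels.

{\em The move} (D). Order the strands at the two vertices so that the two strands of the arc to be deleted are consecutive. Give these two strands the same depths and turning times. The segments parallel to the $y$-axis that join them form a strip, which meets no other strand by (\ref{order}). Slide the cap along the strip back to $t=0$. Together with the two cups it now forms a path that is monotone in height. Straighten this path to a single cup.
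\end{proof}

\subsection{The absorption of a segment}

We shall build a layout one arc at a time. While it is incomplete, its free strands are joined by wires to the rest of the polygon, which lies in $t\le-3a$.

Let $X$ be a finite set of points of the $(y,z)$-plane with distinct heights, one for each free strand. We call them {\em ports}. We assume that a unit disk contains $O(1)$ ports, and that the ports are divided into two kinds.
\begin{enumerate}
\item[(a)] The {\em near} ports lie within distance $O(a)$ of $Q_\emptyset$.
\item[(b)] The {\em far} ports are $O(a)$ in number and lie within distance $O(a^2)$ of $Q_\emptyset$.
\end{enumerate}
Match the ports with the free strands in order of height. Join the initial point $(0,y_0,z_0)$ of a free strand to its port $(y',z')$ by the {\em wire} with vertices
\begin{gather*}
(0,y_0,z_0),\quad(-\tau,y_0,z_0),\quad(-\tau,y_0,\rho),\quad(-a,y_0,\rho),\\
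(-2a,y',\rho),\quad(-2a-\tau,y',\rho),\quad(-2a-\tau,y',z'),\quad(-3a,y',z'),
\end{gather*}
where $0<\tau<a$ and $\rho\in Z_\emptyset$. The wires have disjoint projections to the $(t,y)$-plane, so they are disjoint for all values of $\tau$ and $\rho$.

The wires are {\em standard} if, for the $k$-th wire of either kind, $\tau$ and $\rho$ are the $r$-th of the $a$ points that evenly divide their intervals, where $r\equiv k$ modulo $a$.

\begin{lemma}\label{wires}
The standard wires of an $O(1)$-sparse, $O(1)$-spread layout are $O(1)$-sparse and have total size $O(a^3)$.
\end{lemma}

\begin{proof}
There are $O(a^2)$ near wires of size $O(a)$, and $O(a)$ far wires of size $O(a^2)$.

The first and last edges of the wires are sparse because the initial points and the ports are. If a unit ball meets any other edge of a wire, it confines $\tau$ or $\rho$ to $O(1)$ intervals of length $2$. It thus confines $k$ to $O(1)$ residues modulo $a$. For the far wires this suffices.

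A unit interval of heights contains $O(a)$ initial points and $O(a)$ near ports, and the slanted edges of the near wires have bounded slope. So, as in Lemma \ref{layoutsparse}, the ball also confines the rank of a near wire to $O(a)$ consecutive values.
\end{proof}

A {\em standard state} is a polygon that consists of a standard layout of an open presentation, its standard wires, and an outer part in $t\le-3a$ that is $O(1)$-sparse and of size $O(a^3)$.

\begin{remark}\label{wireremark}
We can pass between two sparse choices of the parameters $\tau,\rho$ by changing one wire at a time. By Lemma \ref{wires}, standard wires can follow the initial points during the deformation in Lemma \ref{normalize}. If all ports are far, then standard wires can also follow a translation of the whole layout, parallel to the $(y,z)$-plane, over a distance $O(a^2)$.
\end{remark}

Suppose that the outer part of a standard state has an edge $e$ in a plane $t=t^*$, where $-3a-4\le t^*<-3a$. Suppose that all other edges of the outer part that meet the slab $t^*\le t\le-3a$ are parallel to the $t$-axis, and that their heights are distinct. At each end of $e$ the polygon continues either toward larger $t$, to a port, or toward smaller $t$. We call the end {\em old} in the first case and {\em new} in the second.

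We say that $e$ is a {\em front pass} if it lies in front of every port whose height is strictly between the heights of its ends. A {\em back pass} is defined symmetrically.

\begin{lemma}\label{absorb}
Let $e$ be a front pass, and suppose that some label is larger than all labels in use. Let $X'$ be obtained from $X$ by deleting the old ends of $e$ and adding the new ones, and suppose that $X'$ satisfies our assumptions on ports. Then the polygon can be deformed, keeping its part in $t<t^*$ fixed, to a standard state with ports $X'$. In this state $e$ has disappeared, and the layout has one more arc, which carries the given label. The same holds for a back pass and a label smaller than all labels in use.
\end{lemma}

\begin{proof}
Each old end of $e$ has a wire. For each new end, plan a wire that respects the order of heights. Let it start in $\{0\}\times Q_\emptyset$, at an unused height that does not separate the two strands at a vertex. Extend these two wires to $t=t^*$. Let $\zeta$ exceed all depths that occur.

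Push $e$ and the wires of its old ends forward into the plane $z=\zeta$. They remain attached to the rest of the polygon by segments parallel to the $z$-axis, at $t=0$ for an old end and at $t=t^*$ for a new end. Nothing is in the way, because $e$ is a front pass and the wires have disjoint projections.

Within the plane $z=\zeta$, slide $e$ from $t=t^*$ to $t=0$, with its ends following the projections of the two wires. This uses up the wire of an old end and lays down a wire for a new end. Lower each new wire to its planned position. Then lower $e$ until it is the middle of a front bridge over $Q_\emptyset$.

At an old end, the bridge now stands on the initial point of a free strand. Move that leg slightly in height, leaving behind a short segment to serve as a cup. Choose two strands with the given label that start at the feet of the bridge and satisfy (\ref{order}). By Lemma \ref{retract}, read backwards with $I=\emptyset$, the bridge can be deformed to the arc that they form.

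So far only a bounded number of wires and strands have moved. Lemma \ref{normalize} and Remark \ref{wireremark} now restore a standard state.
\end{proof}

\subsection{The conversion of a lattice polygon}

The idea is to feed the polygon through a wall, one vertex at a time, and to absorb what comes through. The order of feeding is chosen so that nearly all ports are close together.

\begin{proposition}\label{feed}
Let $P$ be a lattice polygon with $n$ edges and diameter $O(n)$. Let $a$ be a power of two with $a^2\ge16n$. Then $P$ can be deformed to a standard layout of an arc presentation with $4n$ arcs.
\end{proposition}

\begin{proof}
{\em Step 1. The order of the vertices.} Write $u=(u_1,u_2,u_3)$ for the coordinates of the lattice. Partition $\Z^3$ into {\em blocks} of $a\times a\times a$ points. Among the $a$ translates of the partition along $(1,1,1)$, each edge joins different blocks for exactly one. So we may assume that at most $n/a\le a$ edges of $P$ join different blocks.

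Let $\Omega$ be the smallest box of blocks that contains $P$, and place its lowest corner at the origin. List the points of $\Omega$ by taking the blocks in lexicographic order, and the points of each block in lexicographic order. If $u\le u'$ in all three coordinates, then $u$ is not listed after $u'$. Let $U_k$ be the union of the closed unit cubes centered at the points of $\Z_{\ge0}^3$ other than the first $k$ points of the list.

Put $\bar y=u_2-u_3$ and $z=u_1-u_3$. By the property just noted, every line parallel to $(1,1,1)$ meets $U_k$ in a ray. Hence
$$
U_k=\{u_3\ge f_k(\bar y,z)\}
$$
for a continuous function $f_k$ whose graph is a union of faces of unit cubes. This function is linear, with bounded slope, on each triangle of the triangulation with vertices $\Z^2$ and edge directions $(1,0)$, $(0,1)$, $(1,1)$. Every lattice edge projects onto an edge of this triangulation.

Choose $\delta>0$ so that $\delta|z|<1/100$ within distance two of $\Omega$, and define
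$$
\Phi_k(u)=\big(f_k(\bar y,z)-u_3-3a-5,\ \ \bar y+\delta z,\ \ z\big).
$$
These maps are uniformly bi-Lipschitz, and so is every convex combination of $\Phi_k$ and $\Phi_{k+1}$. They take lattice edges to segments. The map $\Phi_k$ takes $U_k$ onto the half space bounded by the {\em wall} $t=-3a-5$ on which $t$ is smaller.

{\em Step 2. The states.} We shall deform $P$ successively to standard states $P_0,P_1,\dots$. The outer part of $P_k$ is $\Phi_k(P\cap U_k)$, extended from the wall to $t=-3a$ by segments parallel to the $t$-axis. Its ports come from the midpoints of those edges of $P$ that have exactly one end among the first $k$ points. In the coordinates $(\bar y,z)$ they are distinct points of $\frac12\Z^2$. The term $\delta z$ makes their heights distinct and orders them lexicographically.

While we work through a block, we keep $Q_\emptyset$ centered at the projection of that block. An edge that gives a port either lies in this block or joins two different blocks. We call the port near in the first case and far in the second. So conditions (a) and (b) hold. When a block is finished, all ports are far, and we translate the layout to the next block by Remark \ref{wireremark}.

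The state $P_0$ is $\Phi_0(P)$, with an empty layout. To reach it, note that the linear map $u\mapsto(-u_3,\bar y,z)$ has determinant one. We join it to the identity by a fixed path of invertible linear maps, and then turn on the remaining terms of $\Phi_0$ linearly.

{\em Step 3. Passing from $P_k$ to $P_{k+1}$.} Let $v$ be the next point of the list. The functions $f_k$ and $f_{k+1}$ differ only in the interior of the hexagon $H$ onto which the unit cube at $v$ projects. Interpolate linearly between them. This pushes the cube through the wall, by a distance of at most one, and shortens any segments parallel to the $t$-axis that end on it. If $v$ is not on $P$, we have reached $P_{k+1}$.

If $v$ is on $P$, then the two half edges at $v$ have come through the wall. They project to a simple path of two segments in the interior of $H$. Between the wall and $t=-3a$, the polygon over the interior of $H$ consists only of these half edges and of segments parallel to the $t$-axis at their ends. Bisect the two segments of the path, obtaining $e_1,\dots,e_4$ in order along it. By a local move, place $e_i$ in the plane $t=-3a-i$, with consecutive pieces joined by segments parallel to the $t$-axis.

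We claim that each $e_i$ is a front or back pass once $e_1,\dots,e_{i-1}$ have been absorbed. In the coordinates $(\bar y,z)$, one end of $e_i$ is a point $(b,c)$ of $\frac12\Z^2$. The other end differs from it by $\pm(0,\frac14)$, $\pm(\frac14,0)$ or $\pm(\frac14,\frac14)$. All ports other than the ends of $e_i$ lie in $\frac12\Z^2$. There are three cases.

Case 1. The coordinate $\bar y$ is constant on $e_i$. Then no port has a height strictly between those of its ends.

Case 2. The coordinate $\bar y$ increases from $(b,c)$. Then the ports in question have $\bar y=b$ and $z\ge c+\frac12$, so $e_i$ is a back pass.

Case 3. The coordinate $\bar y$ decreases from $(b,c)$. Then the ports in question have $\bar y=b$ and $z\le c-\frac12$, so $e_i$ is a front pass.

We absorb $e_1,\dots,e_4$ by Lemma \ref{absorb}, counting the temporary ports between them as near. For front passes we use the labels that begin with $1$, in increasing order. For back passes we use those that begin with $0$, in decreasing order. There are enough of both, since $4n\le a^2/4$. The result is $P_{k+1}$.

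When the list is exhausted, the outer part is empty and there are no ports. We are left with a standard layout that has four arcs for each vertex of $P$.
\end{proof}

\subsection{The conclusion of the proof}

By Lemma \ref{lattice} we may start from the model of a lattice polygon $P$ with $n=O(L)$ edges and diameter $O(D)$. If the projection of $P$ to some coordinate axis is disconnected, then the model is already separated by a plane. So we may assume that $P$ has diameter $O(n)$.

Let $a$ be the least power of two with $a^2\ge16n$. Then $a=O(\sqrt L)$. Proposition \ref{feed} deforms $P$ to a standard layout. By Remark \ref{layered}, its presentation has the link type of $\gamma$. By Proposition \ref{dyn} and Lemma \ref{cyclic}, this presentation can be simplified by the moves (E1), (E2), (D) and their inverses, with never more than $4n+1<a^2/2$ arcs. Proposition \ref{moves} realizes each of these moves.

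Suppose that $\gamma$ is an unknot. We arrive at a layout with two arcs. Retract one of them as in the move (D). The two strands of the other then bound a strip, along which we retract it to a plane rectangle. Finally, move this rectangle to a unit square of the lattice.

Suppose that $\gamma$ is split. We arrive at a distant union in which the arcs of one part precede those of the other. Give the two parts labels that begin with $0$ and with $1$ respectively. Change $z_0$ to $z_1$ on every strand, one strand at a time in increasing order. The polygon stays $O(1)$-sparse, by the counting in Lemmas \ref{layoutsparse} and \ref{normalize} applied to each part. The two parts now lie on opposite sides of a plane of constant depth. Move the front part forward by ten units and make the polygon generic. Its model is then separated by a plane.

In both cases we have an $(M,S)$-deformation with $M=O(1)$ and
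$$
S=O(a^3)=O(L^{3/2}).
$$
All of its polygons have diameter $O(D+a)$. Indeed, the box $\Omega$ has that diameter, the maps $\Phi_k$ are uniformly Lipschitz, and the layout stays within distance $O(a)$ of the projection of $\Omega$ to the wall.

Lemma \ref{thicken} gives an isotopy of models with thickness at least $1/C$, length $O(L^{3/2})$ and diameter $O(D+\sqrt L)$. In the case of the unknot we append a fixed isotopy from the rounded square to a circle. To obtain a thick isotopy, first dilate $\gamma$ by a suitable constant factor, and then follow the whole isotopy magnified by the same factor. This proves Theorem \ref{main}. \qed

\section{Application to knots in a ball}

Nabutovsky \cite{Na} measures the complexity of an embedded sphere by its thickness relative to a ball that contains it. He showed that for hyperspheres of dimension at least five, no computable function of the initial thickness bounds the loss of thickness needed to reach the round sphere. Nabutovsky and Weinberger \cite{NW} obtained the corresponding result for high-dimensional trivial knots of codimension two. For classical knots, Theorem \ref{main} shows that the loss is at most a small power.

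\begin{corollary}\label{ball}
There is a constant $c>0$ such that every unknot of thickness $r$ in the unit ball of $\R^3$ can be deformed to a round circle, inside that ball, through knots of thickness at least $cr^{3/2}$.
\end{corollary}

\begin{proof}
A closed curve in the unit ball has $r\le1$. Magnify the knot by $1/r$ to get a thick knot $\gamma$ of length $L$. Its unit tube has volume $\pi L$ and lies in a ball of radius $2/r$. So $L=O(r^{-3})$ and $D\le2/r$.

By Theorem \ref{main}, a thick isotopy $\gamma_s$ unties $\gamma$ with diameter $O(r^{-3/2})$. After translating each $\gamma_s$ so that one point of the knot stays fixed, the isotopy lies in the ball of radius $\Lambda=Cr^{-3/2}\ge1/r$ about the origin. Shrink the given knot $r\gamma$ to $\gamma/\Lambda$, and then follow $\gamma_s/\Lambda$.
\end{proof}

\begin{remark}
We have no lower bound beyond the trivial one, $L$, for the length in Theorem \ref{main}(i). We do not know whether a constant multiple of $L$ always suffices.

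The exponent $3/2$ cannot be improved by finding better layouts of general arc presentations. The $(m,m+1)$ torus knot has a presentation with $2m+1$ arcs and has crossing number $m^2-1$ \cite{Mu}, so by \cite{BS} its ropelength is at least a constant times $m^{3/2}$. A smaller exponent by this method would require control over which presentations occur while an unknot is simplified.
\end{remark}

\end{document}
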